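\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples*}{Examples}

\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\AWPP}{\cls{AWPP}}
\newcommand{\BQP}{\cls{BQP}}
\newcommand{\BGP}{\cls{BGP}}
\newcommand{\GapP}{\cls{GapP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Sadd}{\Sigma_{\mathrm{add}}}
\newcommand{\Stab}{\Sigma_{\mathrm{tab}}}
\newcommand{\Sfin}{\Sigma_{\mathrm{fin}}}
\newcommand{\Suni}{\Sigma_{\mathrm{univ}}}
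\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\Herm}{Herm}

\begin{document}

\begin{center}
{\LARGE \textbf{A Free Operational Theory with the Power of AWPP}}\\
\vspace{10pt}
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We construct an operational theory of physics whose efficiently decidable languages are exactly those of $\AWPP$, the largest class compatible with tomographic locality. This bound was previously reached only by forbidding certain ways of wiring devices together, whereas our theory allows every circuit. It is causal, has full classical control, and extends quantum theory by a single finite-dimensional type of system. It follows that Barrett's conjecture, that quantum computers efficiently simulate every such theory, holds for decision problems if and only if $\BQP=\AWPP$.
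\end{abstract}

\section{Introduction}

Quantum theory is one of many theories which assign probabilities to the outcomes of laboratory devices wired into circuits \cite{Har01,Bar07,CDP10}. Each of them has its own model of computation, and one may ask whether any is more powerful than the quantum one. On finding that the most non-local of these theories has very limited dynamics, Barrett \cite{Bar07} conjectured that none is: a quantum computer should simulate every theory in his framework with polynomial overhead. The conjecture and its later development are reviewed in \cite{GL21}.

Lee and Barrett \cite{LB15} proved that whenever joint states are determined by local measurements, a property called \emph{tomographic locality}, efficient computation lies within the counting class $\AWPP$. This extends the bound $\BQP\subseteq\AWPP$ of Fortnow and Rogers \cite{FR99}. Barrett, de Beaudrap, Hoban and Lee \cite{BBHL19} then reached the bound, but only after widening the definition of a theory. Theirs is \emph{non-free}: it comes with a list of permitted circuits, and the others need not evaluate to probabilities. In the usual, \emph{free}, theories an experimenter may connect any output to any input of the same type, so long as no cycle is formed. Their result thus leaves open whether a free theory can reach $\AWPP$, and with it the possibility that free composition is what confines computation to $\BQP$. More recent work treats interactive proofs in general theories \cite{Bha26}, and shows that it is undecidable whether given devices may be composed freely \cite{Mas26}, but to our knowledge the question has remained unanswered.

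In this work we answer it, by constructing a free theory which decides all of $\AWPP$. Our setting is Tull's account of \emph{operational theories with control} \cite{Tul16}, in which classical data is stored in the summands of a coproduct, and an unnormalised process is completed to a test by adjoining one further summand. We apply a similar completion to arbitrary real tensors. The result is a free theory as soon as every network built from the tensors has value in $[-1,1]$. Most of our effort goes into finding tensors which obey this bound and still compute hard functions. Some of them must amplify an exponentially small signed sum, and no rewiring may be allowed to divert that amplification to another use.

Several of our tools come from elsewhere. Block matrices like those of our completion are used, for one and two systems, by Massar \cite{Mas26}. The encoding of counting problems in cubic polynomials is standard \cite{EK90,Mon17}, as is that of Turing machines in tilings \cite{Ber66}. We split variables into additive shares as in private circuits \cite{ISW03}, and let all triples of shares interact as in the round-robin gates of quantum fault tolerance \cite{YTC16,Yod17}. Counting the faces of a diagram by closed index loops goes back to 't~Hooft \cite{tH74}. What is new is a bound on \emph{every} network which can be assembled from the resulting tensors.

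Section~\ref{sec:framework} fixes the framework, and Section~\ref{sec:theories} turns any bounded family of tensors into a theory. In Section~\ref{sec:defects} we give tensors whose networks exceed the bound by at most a constant factor for each local defect in the wiring. These use infinitely many types of wire. In Section~\ref{sec:finite} we reduce to one type and cancel the cost of the defects, obtaining our first main result, Theorem~\ref{thm:universal}. The route may be pictured as follows, where $\delta$ counts defects and the lower line bounds the value of the networks that we shall meet.
\[
\boxed{\begin{array}{c}\text{addressed}\\ \text{tiles}\\ 8^{\delta}\end{array}}
\longrightarrow
\boxed{\begin{array}{c}\text{finitely many}\\ \text{colours}\\ 2^{121\delta}\end{array}}
\longrightarrow
\boxed{\begin{array}{c}\text{one}\\ \text{colour}\\ 1\end{array}}
\longrightarrow
\boxed{\begin{array}{c}\text{free theory}\\ \text{with control}\end{array}}
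\]
Section~\ref{sec:power} contains our second main result, Theorem~\ref{thm:main}, which determines the power of this theory, along with its consequences for Barrett's conjecture. Two standard encodings are proved in the appendices.

\paragraph*{Notation.} We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_d$ for the unit vectors of $\mathbb{Z}^d$. The coproduct $X+1$ is the set $X$ with an extra element $*$. For expressions built from partial functions, $a\doteq b$ means that both are undefined, or both are defined and equal. The letter $x$ is reserved for a binary input string, of length $|x|$. All complexity classes are classes of languages.

\section{Computation in Operational Theories}\label{sec:framework}

\subsection{The framework}

We will only need theories whose events are linear maps, and so we specialise the definitions of \cite{Tul16} to this case.

\begin{definition}\label{def:theory}
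A \emph{linear theory with control} has a collection of \emph{systems}, closed under a product $\otimes$ with unit $I$. Each system $A$ has a finite-dimensional real vector space $V_A$ and a \emph{discarding} functional $u_A\in V_A^*$, where
\[
V_I=\R,\qquad u_I=\id,\qquad V_{A\otimes B}=V_A\otimes V_B,\qquad u_{A\otimes B}=u_A\otimes u_B.
\]
Certain finite families of linear maps $\{f_y\colon V_A\to V_{B_y}\}_{y}$ are designated as \emph{tests}, and their members are called \emph{events}. Events from $I$ are \emph{states}, and events to $I$ are \emph{effects}. We require the following.
\begin{enumerate}[1)]\itemsep0pt
\item Identities, swap maps and the $u_A$ are tests with one outcome. Adding or removing zero maps does not affect whether a family is a test.
\item (Parallel tests) If $\{f_y\}_y$ and $\{g_z\}_z$ are tests, so is $\{f_y\otimes g_z\}_{y,z}$.
\item (Control) If $\{f_y\}_y$ is a test and $\{g^y_z\}_z$ is a test on $B_y$ for each $y$, then $\{g^y_z\circ f_y\}_{y,z}$ is a test.
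\item (Coarse-graining) Two events in a test with the same output system may be replaced by their sum.
\item (Causality) Every test on $A$ satisfies $\sum_y u_{B_y}\circ f_y=u_A$.
\item (Probabilities) Every event from $I$ to $I$ is a non-negative number.
\item (Tomography) The states of $A$ span $V_A$, and its effects span $V_A^*$.
\end{enumerate}
\end{definition}

Any closed acyclic circuit of tests composes to a test from $I$ to $I$, which by 5) and 6) is a probability distribution. Such a theory is therefore free, and remains consistent when later wiring is chosen according to earlier outcomes. By 7), product states span $V_{A\otimes B}$ and product effects span its dual, so the theory is tomographically local. Its tests with a single output type thus form a causal theory in the sense of \cite{CDP10,LB15}.

\subsection{Efficient computation}

We use the model of \cite{LB15}. A \emph{uniform family} in a theory $\Theta$ assigns to each $x$ a closed circuit $C_x$, whose description is computable in time polynomial in $|x|$. All of these circuits are built from one finite set of tests, which may depend on the family. In fixed bases, the matrix entries of these tests must be computable to $k$ bits in time polynomial in $k$. A polynomial-time predicate of the outcomes says whether a run accepts. The class $\BGP(\Theta)$ consists of the languages $\LL$ for which some uniform family accepts with probability at least $2/3$ when $x\in\LL$, and at most $1/3$ otherwise.

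A function $g$ belongs to $\GapP$ when
\begin{equation}\label{eq:gap}
g(x)=\sum_{y\in\{0,1\}^{q(|x|)}}w(x,y)
\end{equation}
for a polynomial $q\geq1$ and a polynomial-time function $w$ with values in $\{-1,0,1\}$. Allowing $w$ to take arbitrary integer values gives the same class \cite{FFK94}. By a \emph{gap ratio} we mean a function $g(x)/2^{r(|x|)}$ with $g\in\GapP$ and $r$ a polynomial. By a theorem of Fenner \cite{Fen03}, a language $\LL$ lies in $\AWPP$ precisely when some gap ratio takes values in $[2/3,1]$ on $\LL$ and in $[0,1/3]$ elsewhere.

\begin{theorem}\label{thm:upper} \cite[Theorem~3.4.1]{LB15}
Every tomographically local theory $\Theta$ with finite-dimensional systems has $\BGP(\Theta)\subseteq\AWPP$.
\end{theorem}

\section{From Bounded Networks to Theories}\label{sec:theories}

\subsection{Networks}

A \emph{signature} consists of a set of \emph{colours}, each with a finite non-empty \emph{index set}, and a set of \emph{tiles}. A tile has a finite non-empty set of \emph{ports}, each of which is an input or an output and has a colour. It also has a \emph{tensor}, which assigns a real number to each choice of indices at its ports.

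A \emph{network} $N$ is a finite set of \emph{nodes}, each a copy of some tile, together with \emph{wires}. A wire joins an output to an input of the same colour, no port meets two wires, and there are no directed cycles. Ports meeting no wire are \emph{loose}, and $N$ is \emph{closed} if it has none. Given a choice $\xi$ of indices at the loose ports, the \emph{value} $Z(N,\xi)$ is the product of the tensors at the nodes, summed over all choices of indices on the wires. It is multiplicative over connected components. For closed networks we write $Z(N)$.

\begin{definition}
A signature is \emph{bounded} when $|Z(N,\xi)|\leq1$ for all of its networks $N$ and all $\xi$.
\end{definition}

\subsection{Adjoining a summand}

Let $\Sigma$ be a bounded signature with one colour, whose index set is $X$. For each $i\in X$ we add to it two \emph{probes}. These are tiles with a single port, an output and an input respectively, whose tensor is $1$ at $i$ and $0$ elsewhere. The signature remains bounded. Indeed, a probe attached to an old tile merely fixes the index of that port, while a connected network consisting only of probes has value $0$ or $1$.

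Now put $V=\R^{X+1}$, with basis vectors $\ket{i}$ and $\ket{*}$, and let $u=\bra{*}$. A tile $t$ with $k$ inputs and $l$ outputs gives a linear map $T\colon V^{\otimes k}\to V^{\otimes l}$, whose entries are those of its tensor when no index is $*$, and are zero otherwise. We define the \emph{basic maps}
\begin{equation}\label{eq:basic}
t^{\pm}=\tfrac12(E\pm T),\qquad\text{where } E=\ket{*}^{\otimes l}\bra{*}^{\otimes k}.
\end{equation}
Since $t^++t^-=E$, this pair satisfies the causality equation whatever $T$ may be.

To see the link with \cite{Tul16}, take $k=l=1$ and use the basis $\delta_*=\ket{*}$, $\delta_i=\ket{*}+\ket{i}$. Then $E+T$ fixes $\delta_*$ and sends $\delta_i$ to $\sum_jT_{ji}\delta_j+(1-\sum_jT_{ji})\delta_*$. This is the total form of $T$, viewed as a partial test in the theory of real matrices considered there. That theory has negative probabilities, but circuits of basic maps do not.

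\begin{lemma}\label{lem:parity}
Let $N$ be a closed connected network with $k\geq 1$ nodes. Choose a sign $\sigma_v$ for each node $v$, and replace its tile $t$ by $t^{\sigma_v}$. The resulting circuit evaluates to
\[
2^{-k}\Big(1+Z(N)\prod_v\sigma_v\Big).
\]
In particular, every closed circuit of basic maps has non-negative value.
\end{lemma}
\begin{proof}
Expand each wire in the basis of $V$. An entry of $t^\pm$ vanishes unless all of its indices are $*$, or none is. By connectedness, in a non-zero term either every wire carries $*$ or no wire does. The first case contributes $2^{-k}$, and the second $2^{-k}Z(N)\prod_v\sigma_v$. Their sum is non-negative by boundedness, and a general closed circuit is the product of its components.
\end{proof}

\subsection{The theory of a bounded signature}

We now define a theory $\Theta(\Sigma)$. A system is a pair $A=(\HH,k)$ of a non-zero finite-dimensional complex Hilbert space and an integer $k\geq0$. We set $(\HH,k)\otimes(\HH',k')=(\HH\otimes\HH',k+k')$, $I=(\mathbb{C},0)$, and
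\[
V_A=\Herm(\HH)\otimes V^{\otimes k},\qquad u_A=\mathrm{Tr}\otimes u^{\otimes k}.
\]
Let $K_A\subseteq V_A$ be the closed convex cone generated by the vectors $\rho\otimes\omega$, where $\rho$ is positive semidefinite and $\omega$ is the value of a circuit of basic maps with no loose inputs and $k$ loose outputs, listed in any order. The empty circuit is allowed, with value $1$.

Call a linear map $f\colon V_A\to V_B$ \emph{completely positive} when $f\otimes\id$ sends $K_{A\otimes C}$ into $K_{B\otimes C}$ for every system $C$. The tests of $\Theta(\Sigma)$ are all finite families of completely positive maps satisfying the causality equation. Thus, as in \cite{Bar07}, every operation which is well defined on the states is allowed.

\begin{theorem}\label{thm:theory}
For any bounded signature $\Sigma$ with one colour, $\Theta(\Sigma)$ is a linear theory with control in which each pair $\{t^+,t^-\}$ is a test. Its restriction to the systems $(\HH,0)$ is finite-dimensional quantum theory.
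\end{theorem}
\begin{proof}
The cones are preserved by permutations of systems, so swap maps are completely positive. Completely positive maps are closed under non-negative linear combinations, composition and tensoring with identities, and hence under $\otimes$. They include the basic maps, since attaching one to a circuit gives another circuit. They include the completely positive maps of quantum theory, since these preserve the form of the generators $\rho\otimes\omega$. The functional $u$ is the sum of the two basic maps of a probe, so each $u_A$ is completely positive too. The causality equation is preserved by parallel composition, control and coarse-graining, and this gives 1)--5).

Lemma~\ref{lem:parity} says that $K_I=\R_{\geq0}$, which gives 6). The probes supply the states $\ket{*}\pm\ket{i}$ and the effects $\frac12(\bra{*}\pm\bra{i})$, which span $V$ and $V^*$. Taking products of these with quantum states and effects gives 7).

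Finally, $K_{(\HH,0)}$ is the positive semidefinite cone. Taking $C$ to be a quantum system shows that an event between quantum systems is completely positive in the usual sense, and the converse was noted above.
\end{proof}

\section{Networks with Defects}\label{sec:defects}

It remains to find a bounded signature whose networks compute gap ratios. Our intended networks will be rectangular grids, and we first need a measure of how far an arbitrary network is from having that form.

\subsection{Grid signatures}

\begin{definition}
A \emph{grid signature} of dimension $d\geq2$ is one in which the ports of each tile have distinct names $(i,\varepsilon)$, with \emph{direction} $i\in[d]$ and with $\varepsilon=+$ for outputs and $\varepsilon=-$ for inputs, such that:
\begin{enumerate}[1)]\itemsep0pt
\item every tile has at least one port in each direction;
\item (Coherence) the colour of a port determines its direction, and also the names of the ports which its tile has in all other directions.
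\end{enumerate}
\end{definition}

In a network over such a signature, let $s_i^{\varepsilon}v$ be the node at the far end of the wire at port $(i,\varepsilon)$ of $v$, if there is one. Then $s_i=s_i^+$ is a partial injection with inverse $s_i^-$, and we write $s_i^k$ for its integer powers. A node $v$ is \emph{regular} when it has no loose port and
\begin{equation}\label{eq:regular}
s_i^{\varepsilon}s_j^{\eta}v\doteq s_j^{\eta}s_i^{\varepsilon}v\qquad\text{for all } i\neq j \text{ and all signs }\varepsilon,\eta.
\end{equation}
The other nodes are \emph{defects}, and $\dft(N)$ denotes their number. If $v,s_jv,s_j^2v,\dots$ are regular as far as they are defined, then induction on $k$ gives
\begin{equation}\label{eq:ladder}
s_i^{\varepsilon}s_j^{k}v\doteq s_j^{k}s_i^{\varepsilon}v\qquad(i\neq j,\ k\geq0).
\end{equation}
A \emph{box} is a closed network with nodes $[n_1]\times\dots\times[n_d]$, whose wires in direction $i$ run from each $q$ to $q+e_i$ whenever both are nodes. A box has no defects.

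\subsection{Sharing a cubic form}

A polynomial $F(a,b,c)$ over $\F$, in three vectors of $n\geq1$ variables, is \emph{tri-affine} when each monomial contains at most one variable from each vector. Its \emph{bias} is the average of $(-1)^{F(a,b,c)}$ over all $a,b,c\in\F^n$. An \emph{instance} is a pair $\iota=(F,m)$ of such a polynomial and an integer $m\geq2$, written as the full table of coefficients of $F$ followed by $m$ in unary. We put
\[
\val(\iota)=2^m\bias(F),
\]
and call $\iota$ \emph{admissible} when $|\val(\iota)|\leq1$. The following is proved in Appendix~\ref{app:cubic}.

\begin{lemma}\label{lem:cubic}
For each gap ratio $\varphi$ there is a polynomial-time map $x\mapsto\iota_x$ with $\val(\iota_x)=\varphi(x)$, for which $n$ and $m$ depend only on $|x|$.
\end{lemma}

Given an instance, let $M=mn$, and divide $[M]$ into the intervals $J_h=\{(h-1)n+1,\dots,hn\}$ for $h\in[m]$. A vector $a\in\F^M$ then consists of $m$ \emph{shares} in $\F^n$, whose sum we denote by $\bar a$. Define
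\[
G(a,b,c)=F(\bar a,\bar b,\bar c).
\]
We shall use the following \emph{sharing property}: for any $h$, the average of $(-1)^G$ over the $h$-th shares of $a$, $b$ and $c$ is $\bias(F)$, however the other shares are fixed.

The polynomial $G$ is again tri-affine. Assign each of its monomials to the \emph{cell} $p\in[M]^3$ which lists the subscripts of its three variables, using $1$ where a variable is missing. This gives functions $\lambda_p\colon\F^3\to\F$, computable in polynomial time from $\iota$ and $p$, with
\begin{equation}\label{eq:cells}
G(a,b,c)=\sum_{p\in[M]^3}\lambda_p(a_{p_1},b_{p_2},c_{p_3}).
\end{equation}
We call the $m$ diagonal cells $d_h=(hn,hn,hn)$ \emph{marked}. Each will supply one factor of $2$.

\subsection{Addressed tiles}

The three-dimensional grid signature $\Sadd$ has one tile for each \emph{address} $(\iota,p)$, where $p$ is a cell of the instance $\iota$. This tile has the port $(i,\varepsilon)$ when $p+\varepsilon e_i$ is a cell. The colour of that port is the pair consisting of $\iota$ and the edge $\{p,p+\varepsilon e_i\}$, and its index is a pair of bits $(z_j)_{j\neq i}$.

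The tile is a \emph{$j$-source} if it has no input in either direction other than $j$. Let $\nu$ be the number of $j$ for which this holds, and let $\mu$ be $1$ if $p$ is marked and $0$ if not. The tensor is zero unless the indices at all ports are restrictions of a common triple $z=(z_1,z_2,z_3)$. That triple is then unique, and the entry is
\begin{equation}\label{eq:weight}
2^{\mu-\nu}(-1)^{\lambda_p(z)}.
\end{equation}
The tensor depends only on the \emph{label} $\ell(\iota,p)$, consisting of the set of port names, the function $\lambda_p$ and the bit $\mu$. Labels range over a finite set $\Lambda$ independent of $\iota$.

\begin{lemma}\label{lem:cube}
The box with the tile $(\iota,p)$ at each $p\in[M]^3$ has value $\val(\iota)$.
\end{lemma}
\begin{proof}
In a non-zero term $z_j$ depends only on $p_j$, so these terms correspond to the triples $a,b,c\in\F^M$. The numbers $\nu$ sum to $3M$ and the numbers $\mu$ to $m$. By \eqref{eq:cells} the value is $2^m\bias(G)=2^m\bias(F)$.
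\end{proof}

A general network over $\Sadd$ may be a branched cover of this box, with many sheets and many holes. The next result is the heart of the construction. It shows that a single undamaged copy of the cells which read one share already pays for $m$ marked nodes.

\begin{theorem}\label{thm:robust}
If every instance occurring in a network $N$ over $\Sadd$ is admissible, then $|Z(N,\xi)|\leq8^{\dft(N)}$ for all $\xi$.
\end{theorem}
\begin{proof}
Both sides are multiplicative over components, so let $N$ be connected. Matching of colours then ensures that a single instance $(F,m)$ occurs, and that if $v$ lies over the cell $p$ then $s_i^\varepsilon v$ lies over $p+\varepsilon e_i$. Let $B$ be the number of nodes lying over marked cells.

\smallskip\noindent\emph{Step 1: the value as an average.} A \emph{$j$-plane} is a connected component of $N$ after deleting the wires in direction $j$. In a non-zero term of $Z(N,\xi)$ each node $v$ has a triple $z(v)$, and $z_j$ is constant on each $j$-plane. Call a $j$-plane \emph{pinned} if one of its nodes has a loose port in a direction other than $j$, and \emph{unpinned} otherwise. If $\xi$ prescribes conflicting bits for some pinned plane then $Z(N,\xi)=0$. If not, it fixes the bit of each pinned plane, and the non-zero terms correspond to arbitrary choices of one bit for each unpinned plane.

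An unpinned $j$-plane contains a $j$-source, namely any of its nodes for which $p_1+p_2+p_3$ is least. So the number of unpinned planes, over all three values of $j$, is at most the sum of the numbers $\nu$ over the nodes. By \eqref{eq:weight},
\begin{equation}\label{eq:average}
|Z(N,\xi)|\leq2^B\,\Big|\mathbb{E}\prod_v(-1)^{\lambda_v(z(v))}\Big|,
\end{equation}
where $\lambda_v$ is the function in the label of $v$, and the bits of the unpinned planes are independent and uniform.

\smallskip\noindent\emph{Step 2: choosing a share.} For $h\in[m]$ let
\[
S_h=\{p\in[M]^3 : p_i\in J_h\text{ for some }i\}.
\]
Let $B_h$ count the nodes over $d_h$, and $D_h$ the defects over $S_h$. We have $\sum_hB_h=B$. Each cell belongs to at most three of the sets $S_h$, so $\sum_hD_h\leq3\dft(N)$. We may therefore fix $h$ with
\begin{equation}\label{eq:pigeon}
m(B_h-D_h)\geq B-3\dft(N).
\end{equation}
Note that $S_h$ is closed under moving any coordinate one step towards that of $d_h$, since $J_h$ is an interval containing $hn$.

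\smallskip\noindent\emph{Step 3: finding copies of $S_h$.} For each node $o$ over $d_h$, define a partial map from $S_h$ to the nodes by
\[
\psi_o(p)\doteq s_3^{q_3}s_2^{q_2}s_1^{q_1}o,\qquad\text{where }q=p-d_h.
\]
The node $\psi_o(p)$ lies over $p$, and it determines $o$ because the $s_i$ are injective. Hence these $B_h$ maps have disjoint images. If $p\neq d_h$, let $j$ be greatest with $q_j\neq0$ and let $\eta$ be the sign of $q_j$, so that
\begin{equation}\label{eq:last}
\psi_o(p)\doteq s_j^\eta\psi_o(p-\eta e_j).
\end{equation}
Call $\psi_o$ a \emph{copy} if its image contains no defect. By disjointness, the number $\kappa$ of copies is at least $B_h-D_h$.

Let $\psi$ be a copy. It is defined on all of $S_h$, by \eqref{eq:last} and induction on $\sum_i|q_i|$, since a node over $p-\eta e_j$ has the port $(j,\eta)$ and a regular node has no loose ports. We claim also that
\begin{equation}\label{eq:edges}
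\psi(p)=s_i^\varepsilon\psi(p-\varepsilon e_i)\qquad\text{whenever $q_i$ is non-zero with sign $\varepsilon$.}
\end{equation}
For $i=j$ this is \eqref{eq:last}. For $i<j$, the same induction and \eqref{eq:regular} give
\[
\psi(p)=s_j^\eta s_i^\varepsilon\psi(p-\eta e_j-\varepsilon e_i)=s_i^\varepsilon s_j^\eta\psi(p-\eta e_j-\varepsilon e_i)=s_i^\varepsilon\psi(p-\varepsilon e_i).
\]
Every pair of adjacent cells of $S_h$ occurs in \eqref{eq:edges}. Thus $\psi$ sends each such pair to nodes joined by a wire in the corresponding direction.

\smallskip\noindent\emph{Step 4: each copy contributes the bias.} For $j\in[3]$ and $r\in[M]$, consider the slice $\{p\in S_h:p_j=r\}$. It is a full $M\times M$ square if $r\in J_h$, and the union of two crossing bands otherwise. In both cases it is connected, so a copy $\psi$ maps it into a single $j$-plane. For each choice of bits there are therefore vectors $a,b,c\in\F^M$, depending on $\psi$, with
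\[
z(\psi(p))=(a_{p_1},b_{p_2},c_{p_3})\qquad(p\in S_h).
\]
When $r\in J_h$, all ports of the image of the slice in directions other than $j$ are wired within that image. It is then an entire $j$-plane, and is unpinned. We call the bits of these $3n$ planes \emph{private} to $\psi$. They form the $h$-th shares of $a,b,c$, and no node outside the image of $\psi$ reads them. The other coordinates of $a,b,c$ are private to no copy, since their planes have $p_j\notin J_h$.

Now fix all bits which are not private. By \eqref{eq:cells}, the nodes in the image of $\psi$ contribute to \eqref{eq:average} the factor
\[
(-1)^{G(a,b,c)}\prod_{p\notin S_h}(-1)^{\lambda_p(a_{p_1},b_{p_2},c_{p_3})}.
\]
The product over $p\notin S_h$ involves no private bit. By the sharing property, this factor has average $\pm\bias(F)$ over the bits private to $\psi$. Different copies have disjoint sets of private bits, and all remaining nodes contribute a fixed sign. The conditional average therefore has absolute value $|\bias(F)|^\kappa$, which is at most $2^{-m\kappa}$ by admissibility. From \eqref{eq:average} and \eqref{eq:pigeon} we conclude that
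\[
|Z(N,\xi)|\leq2^{B-m\kappa}\leq2^{3\dft(N)}.\qedhere
\]
\end{proof}

\section{A Universal Bounded Signature}\label{sec:finite}

The colours of $\Sadd$ carry unbounded amounts of classical data. To use only finitely many, we replace each tile by a two-dimensional sheet. The bottom row of the sheet spells out an address, and the rest checks that it is correct.

\subsection{Replacing addresses by sheets}

Fix a prefix-free binary encoding of Turing machines, whose codewords we call \emph{programs}. A program is \emph{admissible} when every output it produces is an admissible instance. A \emph{record} is a word with seven tracks, which spell
\[
\pi,\quad\langle x,1^\tau\rangle,\quad\ell(\iota,p),\quad\langle\iota,p\rangle,\quad\langle\iota,p-e_1\rangle,\quad\langle\iota,p-e_2\rangle,\quad\langle\iota,p-e_3\rangle,
\]
where the program $\pi$ on input $x$ outputs the instance $\iota$ within $\tau$ steps, and $p$ is a cell of $\iota$. Here angle brackets denote a fixed binary encoding, the label occupies a single letter, and each track starts at the left and is padded with blanks to the length of the longest. We call the last four the \emph{address tracks}, and number them $0$ to $3$. Records form a polynomial-time language over a finite alphabet, and so the next result, proved in Appendix~\ref{app:tableau}, applies to them.

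\begin{lemma}\label{lem:tableau}
For any polynomial-time language $\LL$ there is a finite two-dimensional grid signature, in which each tile without an input in the second direction carries a letter or a blank, such that:
\begin{enumerate}[i)]\itemsep0pt
\item the bottom row of every box spells a word of $\LL$ followed by blanks;
\item for $w\in\LL$ and any $L$ exceeding a fixed polynomial in $|w|$, an $L\times L$ box whose bottom row spells $w$ followed by blanks can be computed in time polynomial in $L$.
\end{enumerate}
\end{lemma}

Let $\Stab$ be this signature for the language of records, with its directions renumbered $4$ and $5$. Its tensors play no role, and its blank letter is read as a blank on every track. A tile is a \emph{bottom tile} if it lacks the port $(5,-)$, and an \emph{origin} if it lacks both $(4,-)$ and $(5,-)$. We define a finite five-dimensional grid signature $\Sfin$ as follows.
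\begin{itemize}
\item A tile is a pair $(\ell,t)$ of a label $\ell\in\Lambda$ and a tile $t$ of $\Stab$, having the ports of both. If $t$ is an origin, its letter must have $\ell$ on the label track.
\item Each colour contains the data required for coherence. In directions $4$ and $5$ it also contains the colour from $t$. For a bottom tile and $i\leq3$, the colour of $(i,+)$ also contains the entry of its letter on address track $0$, and that of $(i,-)$ the entry on address track $i$. Colours contain nothing else.
\item The ports of an origin in directions $i\leq3$ have pairs of bits as indices, and its tensor is the one \eqref{eq:weight} determined by $\ell$. All other index sets are singletons, and all other tensors equal $1$.
\end{itemize}
By coherence, a wire in a direction $i\leq3$ joins an origin only to another origin, and the index sets are indeed determined by the colours.

An origin $o$ in a network \emph{displays} the program $\pi$ when the nodes $o,s_4o,\dots,s_4^{|\pi|-1}o$ exist and spell $\pi$ on the first track. These nodes are bottom tiles by coherence. A network is \emph{licensed} when each of its origins displays an admissible program.

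\begin{lemma}\label{lem:honest}
Suppose that $\pi$ computes instances $x\mapsto\iota_x$ in polynomial time. Then one can compute in polynomial time a box over $\Sfin$ of value $\val(\iota_x)$, in which every origin displays $\pi$. Its nodes are $[M]^3\times[L]^2$, where $L$ depends only on $|x|$.
\end{lemma}
\begin{proof}
Take $\tau$, and then $L$, to be large enough polynomials in $|x|$. Over each cell $p$ place the $L\times L$ box of Lemma~\ref{lem:tableau} for the record of $(\pi,x,\tau,p)$, pairing all of its tiles with $\ell(\iota_x,p)$. Address track $0$ at $p$ agrees with address track $i$ at $p+e_i$, so all colours match. Only the origins affect the value, and they form the network of Lemma~\ref{lem:cube}.
\end{proof}

\begin{lemma}\label{lem:licensed}
Every licensed network $N$ over $\Sfin$ has $|Z(N,\xi)|\leq2^{121\dft(N)}$ for all $\xi$.
\end{lemma}
\begin{proof}
The \emph{sheet} of an origin $o$ is the set of those nodes $\psi(k,l)\doteq s_5^ls_4^ko$, with $k,l\geq0$, which are defined. From any of them we recover $o$ by applying first $s_5^-$, and then $s_4^-$, as often as possible. Distinct origins thus have disjoint sheets. Call an origin \emph{sound} when its sheet contains no defect. The number $U$ of unsound origins is at most $\dft(N)$.

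Let $o$ be sound. We have $s_5\psi(k,l)\doteq\psi(k,l+1)$ by definition, and $s_4\psi(k,l)\doteq\psi(k+1,l)$ by \eqref{eq:ladder}. The domain of $\psi$ is therefore closed downwards, and it is finite as $N$ is acyclic. By coherence, the ports which $\psi(k,l)$ has in direction $4$ depend only on $k$, and those in direction $5$ only on $l$. None is loose, so the domain is a rectangle, and the $\Stab$ components of its tiles form a box. By Lemma~\ref{lem:tableau} the bottom row spells a record. This gives $o$ an address $(\iota,p)$, and the label of $o$ is $\ell(\iota,p)$. Since programs are prefix-free, the program in the record is the admissible one which $o$ displays. Hence $\iota$ is admissible.

Next let $o$ and $o'=s_io$ both be sound, where $i\leq3$, with addresses $(\iota,p)$ and $(\iota',p')$. Applying \eqref{eq:ladder} at $o$ and at $o'$ gives, for all $k\geq0$,
\[
s_is_4^ko\doteq s_4^ko',\qquad s_i^-s_4^ko'\doteq s_4^ko.
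\]
So their bottom rows have equal length, and are joined letter by letter in direction $i$. Matching of colours gives $\langle\iota,p\rangle=\langle\iota',p'-e_i\rangle$. It follows that the sound origins, with the wires between them, form a network $N'$ over $\Sadd$ to which Theorem~\ref{thm:robust} applies.

A sound origin is regular in $N$. It can be a defect of $N'$ only if some unsound origin lies within two steps of it, along wires in directions $i\leq3$. These wires form a graph of degree at most $6$, so $\dft(N')\leq(6+30)U=36U$.

Finally, only the origins and the wires between them affect $Z(N,\xi)$. At most $6U$ of these wires meet an unsound origin, and their indices can be fixed in at most $4^{6U}$ ways. Once they are fixed, each unsound origin contributes a factor of absolute value at most $2$, and what remains is a value of $N'$. Hence $|Z(N,\xi)|\leq4^{6U}\cdot2^U\cdot8^{36U}=2^{121U}$.
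\end{proof}

\subsection{Paying for defects}

Any constant cost per defect can be cancelled by enlarging the index sets.

\begin{lemma}\label{lem:penalty}
Let $\Sigma$ be a grid signature and $R\geq2$ an integer. One can multiply each index set by a finite set, and modify the tensors, so that the new values $Z_R$ satisfy
\[
|Z_R(N,\xi')|\leq R^{-\dft(N)/2}\,|Z(N,\xi)|,
\]
where $\xi$ is the original component of $\xi'$, while $Z_R(N)=Z(N)$ for every box. Each new tensor entry is zero or an old entry divided by a power of $R$.
\end{lemma}
\begin{proof}
To each port in direction $i$ add one \emph{strand} for each port $(j,\eta)$ of the same tile with $j\neq i$. A strand is an extra index with values in $[R^4]$, and we name it $(j,\eta)$. By coherence, the list of strands depends only on the colour.

A \emph{corner} of a tile is a pair $\{(i,\varepsilon),(j,\eta)\}$ of its ports with $i\neq j$. For each corner, multiply the tensor by $R^{-1}$ if strand $(j,\eta)$ of port $(i,\varepsilon)$ has the same value as strand $(i,\varepsilon)$ of port $(j,\eta)$, and by $0$ if not. Then $Z_R(N,\xi')=\gamma Z(N,\xi)$, where $\gamma\geq0$ is the sum of the product of these factors over the values of the strands on wires.

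Each strand of each port belongs to exactly one corner, so the wires link the corners of $N$ into paths and cycles. Both ends of a path are at loose ports, where $\xi'$ fixes the value. A path with $k$ corners thus contributes at most $R^{-k}$ to $\gamma$, and a cycle with $k$ corners contributes $R^{4-k}$. A cycle crosses wires in two directions $i$ and $j$ alternately, and these crossings reverse $\varepsilon$ and $\eta$ respectively. Its length is therefore a multiple of $4$. A cycle of length $4$ contributes $1$, and a longer one contributes at most $R^{-k/2}$.

Call a corner \emph{bad} if it is not on a cycle of length $4$. If there are $b$ bad corners, we have shown that $\gamma\leq R^{-b/2}$. In a box there are none, and $\gamma=1$.

It remains to see that a node $v$ without bad corners is regular, so that $b\geq\dft(N)$. Each port of $v$ belongs to some corner, so none is loose. If $v$ has both ports $(i,\varepsilon)$ and $(j,\eta)$, then both sides of \eqref{eq:regular} are the node opposite to $v$ on the cycle through that corner. If it lacks one of them, then both sides are undefined by coherence.
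\end{proof}

\subsection{Assembling the signature}

We can now prove our first main result.

\begin{theorem}\label{thm:universal}
There is a bounded signature $\Suni$, with one colour and dyadic rational entries, having the following property. For every gap ratio $\varphi$ with values in $[-1,1]$, there are finitely many of its tiles from which one can build, in polynomial time, closed connected networks $N_x$ with
\[
Z(N_x)=\varphi(x).
\]
The underlying graph of $N_x$ depends only on $|x|$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:penalty} to $\Sfin$ with $R=2^{242}$, and use the modified tensors from now on. By Lemma~\ref{lem:licensed}, every licensed network now has all of its values in $[-1,1]$.

A \emph{strip} for a program $\pi$ is a network of $|\pi|$ nodes, joined in a line in direction $4$ and with no other wires, whose first node is an origin displaying $\pi$. It contains no other origin. We view a strip as a single tile, whose ports are its loose ports and whose tensor is its value. Each program has finitely many strips.

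The tiles of $\Suni$ are the tiles of $\Sfin$ other than origins, together with the strips for all admissible programs. We merge the finitely many colours into one, whose index set $X$ is the coproduct of their index sets, extending each tensor by zero.

A network over $\Suni$ has value zero unless each wire joins ports of the same former colour, and each loose index lies in the appropriate summand. In that case, expanding its strips gives a network over $\Sfin$ with the same value. Every origin of this network begins a strip, so it is licensed. Hence $\Suni$ is bounded.

Given $\varphi$, let $\pi$ compute the map $x\mapsto\iota_x$ of Lemma~\ref{lem:cubic}. It is admissible since $|\varphi|\leq1$. Take the box of Lemma~\ref{lem:honest}, whose value $\varphi(x)$ is unchanged by Lemma~\ref{lem:penalty}, and group the first $|\pi|$ nodes of each bottom row into a strip. This creates no cycle: if the nodes are ordered lexicographically by coordinates $1,2,3,5,4$, then all wires run forwards and each strip is an interval. The resulting network $N_x$ uses only the strips for $\pi$ and the tiles which are not origins. Its graph is determined by $M$, $L$ and $|\pi|$.
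\end{proof}

\section{The Power of Free Theories}\label{sec:power}

Let $\Theta_{\mathrm{univ}}=\Theta(\Suni)$. By Theorem~\ref{thm:theory} this is a free, causal and tomographically local theory with control, whose systems are generated by the quantum ones and the single system $(\mathbb{C},1)$. Our second main result is the following.

\begin{theorem}\label{thm:main}
Every gap ratio $\alpha$ with values in $[0,1]$ is exactly the acceptance probability of some uniform family in $\Theta_{\mathrm{univ}}$. Consequently
\[
\BGP(\Theta_{\mathrm{univ}})=\AWPP.
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:universal} to the gap ratio $\varphi=2\alpha-1$. Form $C_x$ from $N_x$ by replacing each tile $t$ with the test $\{t^+,t^-\}$, and accept when the product of the outcomes is $+$. Finitely many tests occur, all with dyadic entries, so this family is uniform. If $N_x$ has $k$ nodes, then by Lemma~\ref{lem:parity} it accepts with probability
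\[
2^{k-1}\cdot2^{-k}\big(1+\varphi(x)\big)=\alpha(x).
\]
This gives $\AWPP\subseteq\BGP(\Theta_{\mathrm{univ}})$, and Theorem~\ref{thm:upper} gives the converse.
\end{proof}

For decision problems, Barrett's conjecture now becomes a statement about two familiar classes.

\begin{corollary}\label{cor:barrett}
The following are equivalent:
\begin{enumerate}[i)]\itemsep0pt
\item $\BGP(\Theta)\subseteq\BQP$ for every free, tomographically local theory $\Theta$ with finite-dimensional systems;
\item $\BGP(\Theta_{\mathrm{univ}})\subseteq\BQP$;
\item $\BQP=\AWPP$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) $\Rightarrow$ (ii) is immediate. (ii) $\Rightarrow$ (iii) follows from Theorem~\ref{thm:main} and $\BQP\subseteq\AWPP$ \cite{FR99}. (iii) $\Rightarrow$ (i) follows from Theorem~\ref{thm:upper}.
\end{proof}

Since $\cls{P}\subseteq\BQP\subseteq\AWPP\subseteq\cls{PSPACE}$, an unconditional refutation of i) would separate $\cls{P}$ from $\cls{PSPACE}$. What we can show unconditionally is that, for acceptance probabilities, $\Theta_{\mathrm{univ}}$ fills the role which the conjecture proposed for quantum theory.

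\begin{corollary}\label{cor:simulate}
Let $\alpha$ be the acceptance probability of a uniform family in any tomographically local theory with finite-dimensional systems, free or not, and let $r$ be a polynomial with natural coefficients. Then some uniform family in $\Theta_{\mathrm{univ}}$ accepts each $x$ with probability within $2^{-r(|x|)}$ of $\alpha(x)$.
\end{corollary}
\begin{proof}
As in \cite{LB15}, expand $\alpha(x)$ as a sum, over accepted outcomes and over basis indices on the wires, of products of matrix entries. There are at most exponentially many terms, each with polynomially many bounded factors. Rounding the entries to a large enough polynomial number of bits therefore gives a gap ratio $\beta$ within $\eta=2^{-r(|x|)-3}$ of $\alpha$. Then $(1-4\eta)\beta+2\eta$ is a gap ratio with values in $[0,1]$ lying within $4\eta$ of $\alpha$, and Theorem~\ref{thm:main} applies to it.
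\end{proof}

\begin{examples*}
The class $\cls{SPP}$ consists of the languages whose characteristic function lies in $\GapP$ \cite{FFK94}. By Theorem~\ref{thm:main}, all of them are decided in $\Theta_{\mathrm{univ}}$ with certainty.
\begin{enumerate}[i)]
\item Graph isomorphism lies in $\cls{SPP}$ \cite{AK06}, and so can be decided efficiently and without error in a free theory.
\item So can every language in $\cls{UP}$, that is, every $\cls{NP}$ language with at most one witness for each input. Let $f$ be an injective polynomial-time function whose inputs are at most polynomially longer than its outputs. The pairs $(y,w)$ for which $w$ is a prefix of $f^{-1}(y)$ form such a language, and deciding it allows one to invert $f$. Hence Barrett's conjecture is false if even one such $f$ is hard for quantum computers to invert in the worst case.
\end{enumerate}
\end{examples*}

\paragraph{Circuits depending only on the input length}
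One may prefer a model in which the circuit depends only on $|x|$, receives $x$ as a product state, and ends by measuring one system. Control lets us pass to this form. The states $\ket{*}\pm\ket{i}$ are perfectly distinguished by a probe, so the new system can store a bit. By control and coarse-graining, Boolean gates on such bits are tests with one outcome. We first use a Boolean circuit to compute from $x$ the name of the tile at each node of $N_x$, whose graph is fixed. At each node we then apply the controlled operation which reads this name, performs the corresponding test, and adds its outcome to a parity bit. Finitely many gates suffice, and measuring the parity bit gives the same acceptance probability.

\section{Discussion}

We have shown that requiring every circuit to yield probabilities places no further limit on the languages decidable in tomographically local theories. The same is true of causality, convexity, classical control and the inclusion of quantum theory, taken all together. Unless $\BQP=\AWPP$, an account of the power of quantum computers from physical principles must use something beyond these.

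\subsubsection*{Comparison with the non-free theory}

The theory of \cite{BBHL19} is built from Turing machines with quasi-probabilistic transitions, and bad wirings are excluded by a rule outside the devices. In ours the devices enforce the restriction themselves, since a wrongly wired circuit loses at least as much from its defects as it can gain from its marked nodes. The price is a system of enormous, though fixed, dimension, which we have made no attempt to reduce.

As permitted in \cite{LB15}, each language has its own finite set of gates. These sets differ only in their strips. We do not claim that one finite set suffices for all of $\AWPP$, nor that one can decide which strips belong to the theory. Consistency of proposed gates is undecidable in general \cite{Mas26}.

\subsubsection*{Comparison with effectus theory}

The theory $\Theta_{\mathrm{univ}}$ also satisfies the axioms called positivity and combining in \cite{Tul16}. Combining holds because every normalised family of completely positive maps is a test. For positivity, suppose that a test remains one after adding events $g_z$, so that $\sum_zu\circ g_z=0$. Then $0\leq e\circ g_z\circ\omega\leq u\circ g_z\circ\omega=0$ for all states $\omega$ and effects $e$, and so $g_z=0$ by tomography. By the results of that paper, the category of tests of $\Theta_{\mathrm{univ}}$ is therefore a monoidal effectus. So the effectus axioms are also compatible with the full power of $\AWPP$.

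\subsubsection*{Further physical principles}

Our computations are fragile. Discarding the system on a single wire of $C_x$, and preparing $\ket{*}$ in its place, makes all outcomes uniformly random. It would be interesting to know whether a free theory can decide $\AWPP$ in the presence of a constant rate of noise, or while satisfying the purification principle of \cite{CDP10}. Finally, Corollary~\ref{cor:simulate} concerns a single output bit, and we leave open whether a free theory can efficiently sample the full output distributions of every non-free one.

\appendix

\section{Gap Ratios as Biases}\label{app:cubic}

Here we adapt the usual reduction of counting problems to cubic polynomials \cite{EK90,Mon17}.

\medskip\noindent\emph{Proof of Lemma~\ref{lem:cubic}.}
Write $\varphi(x)=g(x)/2^{r(|x|)}$, with $g$ as in \eqref{eq:gap}. From $x$, compute a circuit of NAND gates with inputs $y$, in which one wire $i_0$ is $1$ exactly when $w(x,y)\neq0$, and one wire $i_1$ is $1$ exactly when $w(x,y)=-1$. Let $k$ be the number of its inputs and gates together. By adding unused gates we may take $k$ to be a polynomial in $|x|$, with $2k\geq r(|x|)+2$.

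For $a,b\in\F^k$, let $Q_1,Q_2,\dots$ list the following expressions:
\begin{itemize}\itemsep0pt
\item $a_i+b_i$, for each $i\in[k]$;
\item $a_l+1+a_ib_j$, for each gate $l$ with inputs $i$ and $j$;
\item $a_{i_0}+1$.
\end{itemize}
There are at most $2k$ of them. They all vanish precisely when $a=b$ is the list of wire values on an input $y$ with $w(x,y)\neq0$. The polynomial
\[
F(a,b,c)=a_{i_1}+\sum_hc_hQ_h(a,b)
\]
is tri-affine. Averaging $(-1)^F$ over $c$ gives $w(x,y)$ at each such pair $(a,b)$, and zero at all others. Hence $\bias(F)=2^{-2k}g(x)$. Pad all three vectors with unused variables to length $n=2k$, which preserves the bias, and take $m=2k-r(|x|)$.\hfill$\qed$

\section{Computations as Boxes}\label{app:tableau}

This is the usual encoding of a Turing machine by tiles \cite{Ber66}, with the boundary of the rectangle marked by missing ports.

\medskip\noindent\emph{Proof of Lemma~\ref{lem:tableau}.}
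Take a deterministic polynomial-time machine for $\LL$, with one tape infinite to the right, whose head starts on the first square and moves left or right at each step until it halts. Picture the first direction as horizontal and the second as vertical. A vertical colour is a tape symbol, with or without a machine state. There are three kinds of tile.
\begin{itemize}
\item A bottom tile sends its letter upwards, with the initial state attached if and only if it has no left port. Horizontal colours record whether a blank has occurred, and allow only blanks after it.
\item A middle tile has horizontal colours which are either idle, or consist of a state and a direction of travel. If it receives a symbol and a non-halting state from below, it sends the newly written symbol upwards and the new state out through the appropriate side, the other side being idle or absent. If it receives a bare symbol, it passes this upwards, and may attach to it a state travelling inwards through one side. Its other horizontal ports are idle. A symbol with the accepting state is passed upwards unchanged, with idle horizontal ports.
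\item A top tile has idle horizontal ports, and receives either a bare symbol or a symbol with the accepting state.
\end{itemize}
Each kind comes in versions with both horizontal ports, with no left port, and with no right port. No state may cross a missing port. We add the data required for coherence to every colour, and take all index sets to be singletons and all tensors to be $1$.

In a box, the bottom row spells a word $w$ followed by blanks, and sends upwards the initial configuration on $w$. By induction, each middle row receives a configuration with exactly one head and sends up its successor, or the same configuration if it is accepting. No further head can appear, because a state travelling into a tile must have been sent out by its neighbour. The top row forces the last configuration to be accepting, so $w\in\LL$. Conversely, if $w\in\LL$ and $L$ exceeds both $|w|$ and the running time by at least $2$, then the run of the machine fills an $L\times L$ box, row by row.\hfill$\qed$

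\end{document}
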